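\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{2^\omega}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Sb}{\boldsymbol{\Sigma}}
\newcommand{\Pb}{\boldsymbol{\Pi}}
\newcommand{\Db}{\boldsymbol{\Delta}}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Uu}{\mathbb U}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\res}{\mathbin{\upharpoonright}}
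\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\pa}[1]{\langle #1\rangle}

\title{The local 12th Delfino problem for category\\
without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each \(1\leq n<\omega\) we construct a cardinal-preserving
extension of \(L\) in which \(\CH\) holds, all boldface
\(\Sb^1_{n+2}\) sets have the Baire property, and the reals carry a
lightface \(\Delta^1_{n+3}\) wellorder. The wellorder can be made
good, or it can be combined with \(\Sb^1_{n+3}\)-separation. No large
cardinal is used, and analytic determinacy fails. Thus the category
half of the Friedman--Schindler question has a negative answer at
every level, and its hypothesis is equiconsistent with \(\ZFC\).

The same method gives an extension of \(L\) in which all
\(\Db^1_{n+3}\) sets have the Baire property and some
\(\Sigma^1_{n+3}\) set does not. Hence, relative to \(\ZFC\) alone,
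the Baire property can stop at any point of the projective hierarchy
from \(\Sb^1_3\) on.
\end{abstract}

\section{Introduction}

A wellorder of the reals produces a set without the Baire property at
its own projective level: take the least member of each class of
eventual equality. So a \(\Delta^1_{n+3}\) wellorder leaves room for
regularity only below that level. In the mouse \(M_{n+1}\) there is
such a wellorder and all \(\Sb^1_{n+2}\) sets are regular, as a
consequence of determinacy. We are concerned with how much of the
strength of this mouse the combination really needs.

The question descends from Woodin's twelfth Victoria Delfino problem
\cite{delfino}: does projective determinacy follow from projective
uniformization, together with measurability and the Baire property
for all projective sets? Steel showed that it does not, although the
hypothesis requires infinitely many strong cardinals
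\cite[Section~9]{schindler}. Friedman and Schindler \cite{fs} asked a
version at a single level, with a wellorder in place of
uniformization. From strong cardinals they obtained \(\Sb^1_{n+2}\)
regularity with a wellorder which either needs a real parameter or
lies at level \(n+5\). The lightface level \(n+3\) was reached for
all \(n\) by Hoffelner \cite{piside} and by Hoffelner and M\"uller
\cite{sigmaside}. Both force over \(M_n\), the mouse with \(n\)
Woodin cardinals. The first model has \(\Sb^1_{n+3}\)-separation, and
the second has uniformization on the \(\Sigma\)-side.

Measure and category differ in strength. Shelah \cite{shelah} forced
the Baire property for all projective sets from \(\ZFC\) alone, and he
showed that \(\Sb^1_3\) measurability makes \(\omega_1\) inaccessible
in \(L\). So only the category half of the problem can be free of
large cardinals.

\medskip
\noindent\textbf{Local question for category.}
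Suppose all \(\Sb^1_{n+2}\) sets have the Baire property and there is
a lightface \(\Delta^1_{n+3}\) wellorder of the reals. Does
\(\Db^1_{n+1}\)-determinacy follow? Does any large cardinal strength
follow?

\medskip
Both answers are negative for every \(n\). Recall that a
\(\Delta^1_k\) wellorder \(\prec\) of type \(\omega_1\) is \emph{good}
if the relation ``\(s\) enumerates \(\{x:x\preceq y\}\)'' is
\(\Sigma^1_k\), and hence \(\Delta^1_k\).

\begin{theorem}\label{thm:main}
Let \(1\leq n<\omega\). There are cardinal-preserving set-generic
extensions \(V_\Sigma\) and \(V_\Pi\) of \(L\), both satisfying
\(\CH\), in which
\begin{enumerate}
\item every \(\Sb^1_{n+2}\) set has the Baire property,
\item the reals have a lightface \(\Delta^1_{n+3}\) wellorder.
\end{enumerate}
In \(V_\Sigma\) the wellorder is good. In \(V_\Pi\),
\(\Sb^1_{n+3}\)-separation holds.
\end{theorem}

Since \(\omega_1=\omega_1^L\), even \(\Pb^1_1\)-determinacy fails in
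both models. In \(V_\Sigma\) we have \(\Sigma^1_k\)-uniformization for
all \(k\geq n+3\) by Addison's argument
\cite[Section~5A]{moschovakis}. The model \(V_\Pi\) has all the
properties listed in \cite[Theorem~1.1]{piside} except measurability.
This exception is forced. By Raisonnier \cite{raisonnier}, if the
\(\Sb^1_3\) sets have the Baire property and the \(\Sb^1_2\) sets are
measurable, then \(\omega_1\) is inaccessible in \(L\).

The method also separates the two classes at one level.

\begin{theorem}\label{thm:delta}
Let \(1\leq n<\omega\). There is a cardinal-preserving set-generic
extension of \(L\), satisfying \(\CH\), in which every \(\Db^1_{n+3}\)
set has the Baire property and some lightface \(\Sigma^1_{n+3}\) set
does not.
\end{theorem}

\begin{corollary}
If \(\ZFC\) is consistent, then for no class in the sequence
\[
 \Sb^1_3\subseteq\Db^1_4\subseteq\Sb^1_4\subseteq\Db^1_5
 \subseteq\Sb^1_5\subseteq\cdots
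\]
does \(\ZFC\) prove that the Baire property for this class implies
the Baire property for the next one.
\end{corollary}

The global variants of the Delfino problem listed at the end of
\cite[Section~9]{schindler} are not settled here.

\paragraph{Relation with earlier work.}
All earlier models for Theorem~\ref{thm:main} known to us use large
cardinals. This includes Friedman's examples at the first two levels,
recorded in \cite{fs}. Kanovei and Lyubetsky \cite{kl} obtain from
\(\ZFC\) a good wellorder which first appears at a prescribed level,
without regularity below it. Regularity at the higher levels is
studied under large cardinal hypotheses in \cite{judahspinas,ffk}.

Sweetness, amalgamation and the forcing which covers the old meager
sets are due to Shelah \cite{shelah}. Our definition of sweetness is a
Boolean variant of his, close to the topological one of Stern
\cite{stern}; see also \cite{rs}. Coding by destroying stationary sets
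appears in \cite{ff}, and generic coding areas in
\cite{friedmanschrittesser,piside}. The recursion which lifts a
\(\Sigma^1_3\) coding predicate to higher levels by protecting reals,
and the replacement of truth by possibility, are taken from Hoffelner
\cite{global}. We give the latter the form of Robinson's infinite
forcing \cite{robinson}. The separation argument in
Subsection~\ref{subsec:pi} follows \cite[Section~5]{piside}. What is
new is a coding which stays exact under Shelah's amalgamation, and a
condition on protected reals which hides them from Cohen extensions.

\paragraph{The forcing construction.}
First, we replace almost disjoint coding by a forcing which covers a
given set of constructible reals with countably many closed sets. This
forcing is sweet over every sweet algebra. It yields a \(\Sigma^1_3\)
predicate \(D_0\) which we can make true of any real.

Second, we put \(D_{j+1}(d)\leftrightarrow\exists t\,\neg
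D_j(\pa{d,t})\). For \(j<n\), the predicate \(D_j\) will hold of all
reals outside a set \(X_j\) of protected reals. A new protected real
always defines an uncountable set which has no uncountable subset in
the preceding model. So it lies in no Cohen extension of that model.

Third, we amalgamate algebras together with their protected sets. It
follows that the truth of a \(\Sigma^1_{n+2}\) statement depends only
on an intermediate model containing its parameters and on the
protected reals of that model. For a Cohen extension of an
intermediate model these data are known in advance, and this gives the
Baire property. No constraint is placed on \(D_n\), and we use it to
code the wellorder.

\paragraph{Organization.}
Section~\ref{sec:sweet} develops sweet algebras and
Section~\ref{sec:coding} defines the coding. Section~\ref{sec:tagged}
introduces tagged algebras, and Section~\ref{sec:values} assigns
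values to projective statements in them. Section~\ref{sec:iteration}
describes the part of the iteration which is common to the three
models. Section~\ref{sec:verification} completes the constructions.

The reals are \(\R\), tuples of reals and integers are coded
recursively, and stronger conditions are smaller. The number
\(n\geq1\) is fixed throughout.

\section{Sweet algebras}\label{sec:sweet}

\subsection{Definition and closure properties}

Boolean algebras are complete and nontrivial. Homomorphisms are
complete but need not be injective. We write \(B\res b\) for the
restriction of \(B\) below \(b\), \(\Cc\) for the Cohen algebra, and
\(\liminf b_i=\bigvee_m\bigwedge_{i\geq m}b_i\). The \emph{sum} of
countably many algebras is the algebra which chooses one of them and
forces with it. A name for a real is a function \(\omega\to B\).
Homomorphisms move names by composition, and we suppress this in the
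notation. The \emph{projection} of \(h:A\to B\) is
\[
 \pi_h(b)=\bigwedge\{a\in A:b\leq h(a)\}.
\]

Let \(h_l:A\to B_l\), \(l=1,2\), have projections \(\pi_l\), and
suppose \(\pi_1(1)\wedge\pi_2(1)\neq0\). The \emph{amalgam}
\(B_1\otimes_AB_2\) is the completion of the set of pairs
\((b_1,b_2)\) with \(\pi_1(b_1)\wedge\pi_2(b_2)\neq0\). It comes with
homomorphisms \(k_l\) from \(B_l\) such that \(k_1h_1=k_2h_2\) and
\begin{equation}\label{eq:amalgam}
 \pi_{k_1}(k_2(b_2))=h_1(\pi_2(b_2)),\qquad
 \pi_{k_1h_1}\bigl(k_1(b_1)\wedge k_2(b_2)\bigr)
   =\pi_1(b_1)\wedge\pi_2(b_2).
\end{equation}
A generic filter for the amalgam consists of an \(A\)-generic \(G_0\)
and filters \(G_1,G_2\) which are mutually generic over \(V[G_0]\) for
the two quotients. In particular \(V[G_1]\cap V[G_2]=V[G_0]\). For
\(A=\{0,1\}\) we omit the subscript.

\begin{definition}
An algebra \(B\) is \emph{sweet} if there is a countable set \(\F\) of
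proper filters on \(B\) such that for all \(b,b_0,b_1,\ldots\in B\):
\begin{itemize}
\item[(S)] if every \(F\in\F\) with \(b\in F\) contains all but
finitely many \(b_i\), then \(b\leq\liminf b_i\).
\end{itemize}
\end{definition}

Enlarging \(\F\) preserves (S), so we assume that \(\F\) is closed
under finite intersections. It suffices to verify (S) for a dense set
of \(b\), since the hypothesis for \(b\) implies the hypothesis for
every \(p\leq b\).

\begin{lemma}\label{lem:small}
A sweet algebra \(B\) is \(\sigma\)-centered. It has a countable
subset \(Q\) such that every element is the \(\liminf\) of a sequence
from \(Q\). In particular \(|B|\leq2^{\aleph_0}\).
\end{lemma}

\begin{proof}
Applying (S) with all \(b_i=0\) shows that \(\F\) covers the nonzero
elements. Map \(b\) to the pair
\((\{F:b\in F\},\{F:\neg b\in F\})\) in the second countable space
\(2^\F\times2^\F\), and let \(Q\) be countable with dense image in the
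range. Given \(b\), choose \(b_i\in Q\) whose images converge to that
of \(b\). Then \(b\leq\liminf b_i\) and
\(\neg b\leq\liminf\neg b_i\leq\neg\liminf b_i\).
\end{proof}

\begin{lemma}\label{lem:closure}
Let \(k_j:B_j\to D\res d_j\), \(j<\omega\), be homomorphisms from
sweet algebras. If the nonzero elements of the form
\(k_j(b)\wedge k_{j'}(b')\) are dense in \(D\), then \(D\) is sweet.
Hence \(\Cc\) is sweet, and sweet algebras are closed under
restrictions, countable sums, direct limits of countable chains, and
amalgams.
\end{lemma}

\begin{proof}
Let \(\F_j\) witness that \(B_j\) is sweet. Let \(\F\) consist of the
proper filters generated by sets \(k_j[F]\cup k_{j'}[F']\) with
\(F\in\F_j\) and \(F'\in\F_{j'}\). Fix
\(p=k_j(b)\wedge k_{j'}(b')\neq0\). Choose
\(F_0\supseteq F_1\supseteq\cdots\) in \(\F_j\), all containing \(b\),
such that every member of \(\F_j\) containing \(b\) includes some
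\(F_m\). Choose \(F'_m\) for \(b'\) in the same way. Let \(K_m\) be
the filter generated by \(k_j[F_m]\cup k_{j'}[F'_m]\). Then
\(p\in K_m\), and the \(K_m\) decrease.

Suppose \(e_i\in K_{m_i}\) with \(m_i\to\infty\). Choose
\(b_i\in F_{m_i}\) and \(b'_i\in F'_{m_i}\) with
\(k_j(b_i)\wedge k_{j'}(b'_i)\leq e_i\). By (S) in the two algebras,
\[
 p\leq k_j(\liminf b_i)\wedge k_{j'}(\liminf b'_i)\leq\liminf e_i .
\]
In particular \(0\) is not in every \(K_m\), so almost all \(K_m\)
belong to \(\F\). If \(\pa{e_i}\) satisfies the hypothesis of (S) for
\(p\), there are \(m_i\to\infty\) with \(e_i\in K_{m_i}\) for almost
all \(i\). This proves (S) for \(p\).
\end{proof}

\subsection{The covering forcings}

Trees are nonempty subtrees of \(2^{<\omega}\) without terminal nodes,
and they are coded by reals. A family \(\J\) of closed subsets of
\(\R\) is an \emph{invariant ideal} if it has a nonempty member, is
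closed under translation by eventually zero sequences, and contains
every closed set which is covered by countably many of its members. We
use three examples: the nowhere dense closed sets, the countable
closed sets, and the closed subsets of a nonempty set \(Y\) which is
closed under finite modifications.

The conditions of \(\Uu(\J)\) are the pairs \((k,T)\) with
\(k<\omega\) and \([T]\in\J\). Put \((k',T')\leq(k,T)\) if
\(k\leq k'\), \(T\subseteq T'\) and \(T'\cap2^k=T\cap2^k\). The
\emph{generic tree} is the union of the trees in the generic filter.

\begin{lemma}\label{lem:cover}
Let \(r\) be the generic tree for \(\Uu(\J)\) over \(M\).
\begin{enumerate}
\item If \([S]\in\J\), then every branch of \(S\), in any extension of
\(M[r]\), has a finite modification in \([r]\).
\item If \(x\in M\) and \((k,T)\) forces \(x\in[r]\), then
\(x\in[T]\).
\item If all members of \(\J\) are nowhere dense, then so is \([r]\).
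\end{enumerate}
\end{lemma}

\begin{proof}
Fix \((k,T)\) and \(s\in T\cap2^k\). Replace the first \(k\) digits of
each branch of \(S\) by \(s\). The resulting closed set is in \(\J\)
and can be added to \(T\). This gives (1). If \(\sigma\notin T\) and
\(k'\geq k,|\sigma|\), then \((k',T)\) extends \((k,T)\) and forces
\(\sigma\notin r\). This gives (2) and (3).
\end{proof}

\begin{lemma}\label{lem:twostep}
If \(B\) is sweet and \(\dot\J\) is a \(B\)-name for an invariant
ideal, then the completion of \(B*\Uu(\dot\J)\) is sweet.
\end{lemma}

\begin{proof}
We use the dense set of conditions \((q,k,\dot S)\) in which
\([\dot S]\in\dot\J\) is forced by \(1\) and \(q\) decides
\(\dot S\cap2^k\). Let \(\F\) witness the sweetness of \(B\). Given
\(F\in\F\), \(k<\omega\), \(\tau\subseteq2^k\) and a finite
\(\Sigma\subseteq\F\times2^{<\omega}\), consider the conditions
\((q,k,\dot S)\) with
\[
 q\in F,\qquad q\Vdash\dot S\cap2^k=\tau,\qquad
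 \|\sigma\notin\dot S\|\in F'\quad\text{for all }(F',\sigma)\in\Sigma .
\]
This set is directed, since \((q\wedge q',k,\dot S\cup\dot S')\)
belongs to it whenever \((q,k,\dot S)\) and \((q',k,\dot S')\) do. If
it is nonempty, it generates a proper filter. We verify (S) for these
countably many filters.

Fix \((p,k,\dot T)\) with \(p\Vdash\dot T\cap2^k=\tau\), and let
\(\pa{e_i}\) satisfy the hypothesis of (S) for this condition. Use
smaller and smaller filters \(F\ni p\), and let \(\Sigma\) exhaust the
pairs \((F',\sigma)\) with \(\|\sigma\notin\dot T\|\in F'\). For
almost all \(i\) we obtain \((q_i,k,\dot S_i)\leq e_i\) with
\(q_i\Vdash\dot S_i\cap2^k=\tau\), to which (S) in \(B\) applies:
\[
 p\leq\liminf q_i,\qquad
 \|\sigma\notin\dot T\|\leq\liminf\|\sigma\notin\dot S_i\|
 \quad(\sigma\in2^{<\omega}).
\]
Work in an extension by a generic \(G\ni p\). Almost all \(q_i\) are
in \(G\), and each \(\sigma\notin T\) lies in only finitely many
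\(S_i\). Given \((k',T')\leq(k,T)\), choose \(m\) such that
\(q_i\in G\) and \(S_i\cap2^{k'}\subseteq T\) for \(i\geq m\). Put
\(T''=T'\cup\bigcup_{i\geq m}S_i\). A branch of \(T''\) outside
\([T]\) has an initial segment which lies in only finitely many
\(S_i\). So it is a branch of \(T'\) or of some \(S_i\). Thus
\([T'']\in\J\), and \((k',T'')\) extends \((k',T')\) and every
\((k,S_i)\) with \(i\geq m\). By density,
\((p,k,\dot T)\leq\liminf e_i\).
\end{proof}

\section{The coding}\label{sec:coding}

\subsection{The ground model}

Work in \(L\). Fix pairwise disjoint stationary subsets \(S_*\) and
\(S_{\sigma,s}\) of \(\omega_1\), for \(\sigma\in2^{<\omega_1}\) and
\(s\in2^{<\omega}\). We require that
\(S_{\sigma,s}\subseteq(|\sigma|,\omega_1)\) and that the relation
\(\delta\in S_{\sigma,s}\) is \(\Delta_1\) over \(L_{\omega_1}\). For
example, let \(\pa{Z_\delta}\) be the canonical
\(\diamondsuit\)-sequence. Put \(\delta>|\sigma|\) into
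\(S_{\sigma,s}\) if \(Z_\delta=\{\xi\}\) and \((\sigma,s)\) is the
\(\xi\)-th pair in \(<_L\), and put
\(S_*=\{\delta:Z_\delta=\varnothing\}\).

Say that \(c\) is \emph{\((\sigma,s)\)-admissible} if \(c\) is a
closed subset of \(|\sigma|+1\) which is disjoint from
\(S_{\sigma\res\gamma,s}\) for all \(\gamma\leq|\sigma|\). The
conditions of \(\Hh\) are the pairs
\((\sigma,\pa{c_s:s\in2^{<\omega}})\) in which each \(c_s\) is
\((\sigma,s)\)-admissible. A stronger condition extends \(\sigma\) and
adds to the \(c_s\) only ordinals above \(|\sigma|\). Let \(H\) be
generic over \(L\) for the countable-support product of \(\omega_1\)
copies of \(\Hh\), and put \(W=L[H]\). We call the indices
\(\eta<\omega_1\) \emph{areas}. Area \(\eta\) adds a function
\(g_\eta\in2^{\omega_1}\) and clubs \(C_{\eta,s}\) with
\[
 C_{\eta,s}\cap S_{g_\eta\res\gamma,s}=\varnothing
 \qquad(\gamma<\omega_1).
\]
The \(g_\eta\) are pairwise distinct. For countable
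\(I\subseteq\omega_1\), let \(W_I=L[H\res I]\). For \(\eta\in I\), let
\(W_I^{\eta,s}\) be the submodel of \(W_I\) obtained by leaving out
the single club \(C_{\eta,s}\). It is generic for the product over
\(I\) with that component deleted.

\begin{lemma}\label{lem:ground}
\(W\) has the same cardinals and the same \(\omega\)-sequences of
ordinals as \(L\). Let \(I\) be countable and
\(\sigma\in2^{<\omega_1}\).
\begin{enumerate}
\item If no \(\eta\in I\) has \(\sigma\subseteq g_\eta\), then
\(S_{\sigma,s}\) is stationary in \(W_I\).
\item If \(\eta\) is the only member of \(I\) with
\(\sigma\subseteq g_\eta\), then \(S_{\sigma,s}\) is stationary in
\(W_I^{\eta,s}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(M\) be a countable elementary submodel of a large \(H_\theta\)
in \(L\), and let \(\delta=M\cap\omega_1\). Take the union of an
\(M\)-generic descending sequence of conditions, and add \(\delta\) to
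each of its closed sets. If \(\delta\in S_*\), this is a condition. So
no \(\omega\)-sequences are added, and cardinals are preserved because
the forcing has size \(\omega_1\).

For (1) and (2), start the sequence below a condition which decides
\(g_\zeta\res|\sigma|\) for all \(\zeta\in I\), and take
\(\delta\in S_{\sigma,s}\). The only closed sets which may not contain
\(\delta\) are those with an index \((\zeta,s)\) such that
\(\sigma\subseteq g_\zeta\). The forcing in question has no such
component. So we again obtain a condition, and it forces \(\delta\)
into every club which has a name in \(M\).
\end{proof}

Let \(N\) be one of the models \(W_I\), \(W_I^{\eta,s}\). An algebra
of \(W\) \emph{descends to \(N\)} if it is isomorphic to an algebra
which belongs to \(N\) and is sweet there.

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item An algebra which is sweet in \(N\) is sweet in \(W\), and it has
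the same names for reals in both models. Every homomorphism in \(W\)
between two such algebras belongs to \(N\).
\item The algebras which descend to \(N\) are closed under
restrictions, countable sums, direct limits of countable chains, and
amalgams. They are closed under \(B\mapsto B*\Uu(\dot\J)\) if
\(\dot\J\) is defined, with quantifiers over reals only, from reals
and from sets of reals in \(N\).
\item If \(B\) descends to \(N\) and \(G\) is \(B\)-generic over
\(W\), then all reals of \(W[G]\) lie in a c.c.c.\ extension of \(N\).
\end{enumerate}
\end{lemma}

\begin{proof}
The model \(N\) is closed under \(\omega\)-sequences in \(W\). So (S),
\(\sigma\)-completeness and names for reals are absolute. A
\(\sigma\)-complete c.c.c.\ algebra is complete. By
Lemma~\ref{lem:small}, a homomorphism is computed from its restriction
to a countable set, and this restriction is in \(N\). This proves (1),
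and (3) follows. For (2), choose copies in \(N\) of the countably many
algebras involved. By (1), the whole diagram then lies in \(N\). Apply
Lemmas~\ref{lem:closure} and~\ref{lem:twostep} there.
\end{proof}

\subsection{The coding predicates}\label{subsec:predicates}

All our models satisfy \(\omega_1=\omega_1^L\). Fix constructible
reals \(x_{\alpha,s,m}\), for \(\alpha<\omega_1\),
\(s\in2^{<\omega}\) and \(m<\omega\), no two of which are eventually
equal. We take this sequence to be \(\Sigma_1\)-definable over
\(L_{\omega_1}\) without parameters. A tree \(r\) determines reals
\(y_{\alpha,s}(r)\) by
\[
 y_{\alpha,s}(r)(m)=1\quad\Longleftrightarrow\quad
 [r]\text{ contains a finite modification of }x_{\alpha,s,m}.
\]
An \emph{\((\alpha,s)\)-certificate} is a real which codes a structure
isomorphic to some \((L_\beta,\in,\sigma,c)\), where
\(\sigma,c\in L_\beta\), \(c\) is \((\sigma,s)\)-admissible, and
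\(\max c\geq\alpha\).

Let \(\Psi(r,u)\) be the conjunction of the following statements.
\begin{itemize}
\item \(y_{\alpha,s}(r)\) is an \((\alpha,s)\)-certificate for all
\(\alpha<\omega_1\) and all \(s\subseteq u\).
\item The sequences \(\sigma\) in these certificates are pairwise
compatible.
\item For fixed \(s\), the sets \(c\) in these certificates are
linearly ordered by end-extension.
\end{itemize}
Being a certificate is \(\Delta_1\) over \(\HC\). So \(\Psi\) is
\(\Pi_1\) over \(\HC\), that is, \(\Pi^1_2\). Put
\[
 D_0(u)\leftrightarrow\exists r\,\Psi(r,u),\qquad
 D_{j+1}(d)\leftrightarrow\exists t\,\neg D_j(\pa{d,t}).
\]
Then \(D_j\) is lightface \(\Sigma^1_{j+3}\).

Let \(\eta\) be an area and let
\(\delta=\min(C_{\eta,s}\setminus\alpha)\). Let \(y^\eta_{\alpha,s}\)
be the \(<_L\)-least \((\alpha,s)\)-certificate for
\((g_\eta\res\delta,C_{\eta,s}\cap(\delta+1))\). Let \(Y_{\eta,s}\) be
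the set of finite modifications of the reals \(x_{\alpha,s,m}\) with
\(y^\eta_{\alpha,s}(m)=1\). It is defined from \(g_\eta\) and
\(C_{\eta,s}\) alone. For a real \(u\), let \(\J_{\eta,u}\) be the
family of closed subsets of \(\bigcup_{s\subseteq u}Y_{\eta,s}\).

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item The generic tree \(r\) for \(\Uu(\J_{\eta,u})\) satisfies
\(\Psi(r,u)\).
\item If \(\Psi(r,u)\) holds, then \(L[r,u]\) contains a function
\(g\in2^{\omega_1}\), all of whose proper initial segments are
constructible, such that \(S_{g\res\gamma,s}\) is nonstationary in
\(L[r,u]\) for all \(\gamma<\omega_1\) and \(s\subseteq u\).
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}(1) and (2), the generic tree has
\(y_{\alpha,s}(r)=y^\eta_{\alpha,s}\) for all \(s\subseteq u\). This
gives (1). For (2), let \(g\) be the union of the sequences \(\sigma\)
in the certificates. For fixed \(s\), the union of the sets \(c\) is a
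club which avoids every \(S_{g\res\gamma,s}\).
\end{proof}

\section{Tagged algebras}\label{sec:tagged}

We now work in \(W\). A tree \(t\) is \emph{fresh over} a model \(M\)
if \([t]\cap L\) is uncountable and has no uncountable subset in
\(M\). In particular \(t\notin M\).

\begin{lemma}\label{lem:fresh}
Let \(M\) be a c.c.c.\ extension of \(W\).
\begin{enumerate}
\item If \(\J\) is the ideal of countable closed sets, the generic
tree for \(\Uu(\J)\) over \(M\) is fresh over \(M\).
\item A tree which is fresh over \(M\) is fresh over \(M[x]\) for
every Cohen real \(x\) over \(M\).
\item If \(G_1,G_2\) are mutually generic over \(M\) for
\(\sigma\)-centered or jointly c.c.c.\ forcings, and \(t\in M[G_2]\)
is fresh over \(M\), then \(t\) is fresh over \(M[G_1]\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any constructible real through a node of \(T\cap2^k\) can be added
to a condition \((k,T)\). So \([t]\cap L\) is not contained in any
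countable level of \(L\). If \((k,T)\) forces \(Z\subseteq[t]\) for a
set \(Z\in M\), then \(Z\subseteq[T]\) by Lemma~\ref{lem:cover}(2).
Hence \(Z\) is countable.

(2) An uncountable subset of \(\R\cap L\) in \(M[x]\) has an
uncountable subset in \(M\), because Cohen forcing is countable.

(3) Suppose \(Z\in M[G_1]\) and \(Z\subseteq[t]\cap L\). Some
\(q\in G_2\) forces this over \(M[G_1]\). The set
\(\{x\in L:q\Vdash x\in[\dot t]\}\) is computed in \(M\), and it lies
between \(Z\) and \([t]\). So it is countable.
\end{proof}

\begin{definition}
A \emph{tagged algebra} \(\A\) consists of a sweet algebra \(A\), a
countable set \(I\) of areas, names \(\dot u_\eta\) for reals
(\(\eta\in I\)), and names \(\dot X_j\) for countable sets of reals
(\(j<n\)), subject to the following conditions.
\begin{itemize}
\item[(T1)] \(A\) descends to \(W_I\). If \(\eta\in I\) and
\(b=\|s\not\subseteq\dot u_\eta\|\neq0\), then \(A\res b\) descends to
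\(W_I^{\eta,s}\).
\item[(T2)] It is forced that \(X_j\cap L=\varnothing\) for \(j<n\),
and that \(u_\eta\notin X_0\) for \(\eta\in I\).
\item[(T3)] It is forced that if \(0<j<n\) and \(d\in X_j\), then
\(\pa{d,t}\notin X_{j-1}\) for all \(t\).
\end{itemize}
The members of \(X_j\) are \emph{protected at level \(j\)}. A real
\(w\) is \emph{marked} if \(\pa{w,t}\in X_{n-1}\) for some \(t\).
\end{definition}

We take each \(\dot X_j\) to be a countable set of pairs of a
condition and a name for a real. Superscripts and subscripts indicate
to which tagged algebra an object belongs.

\begin{definition}
An \emph{extension} \(h:\A\to\E\) is a homomorphism \(h:A\to E\) such
that \(I_\A\subseteq I_\E\) and the following is forced by \(E\),
where \(G_A\) is the induced filter on \(A\). For \(\eta\in I_\A\) we
have \(u^\E_\eta=u^\A_\eta\). For \(j<n\) we have
\(X^\A_j\subseteq X^\E_j\), and every member of
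\(X^\E_j\setminus X^\A_j\) has the form \(\pa{d,t}\) with \(t\) fresh
over \(W[G_A]\).
\end{definition}

Extensions compose, and they satisfy
\begin{equation}\label{eq:trace}
 X^\E_j\cap W[G_A]=X^\A_j .
\end{equation}
Condition (T1) says that area \(\eta\) can be used to code only
\(u_\eta\), as the next lemma shows.

\begin{lemma}\label{lem:exact}
Let \(\A\) be a tagged algebra and let \(G\) be \(A\)-generic over
\(W\). If \(W[G]\models D_0(u)\), then \(u=u_\eta\) for some
\(\eta\in I\).
\end{lemma}

\begin{proof}
Let \(\Psi(r,u)\) hold and let \(g\) be given by
Lemma~\ref{lem:code}(2). Choose \(\gamma\) such that the
\(g_\eta\res\gamma\), \(\eta\in I\), are pairwise distinct, and put
\(\sigma=g\res\gamma\).

Suppose no \(\eta\in I\) has \(\sigma\subseteq g_\eta\). Then
\(S_{\sigma,\varnothing}\) is stationary in \(W_I\). But \(r\) and
\(u\) lie in a c.c.c.\ extension of \(W_I\), and
\(S_{\sigma,\varnothing}\) is nonstationary in \(L[r,u]\). This is
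impossible.

So there is exactly one such \(\eta\). If \(u\neq u_\eta\), choose
\(s\subseteq u\) with \(s\not\subseteq u_\eta\). By (T1) and
Lemma~\ref{lem:descent}(3), \(r\) and \(u\) lie in a c.c.c.\ extension
of \(W_I^{\eta,s}\). The set \(S_{\sigma,s}\) is stationary there by
Lemma~\ref{lem:ground}(2), and we have the same contradiction.
\end{proof}

\begin{lemma}\label{lem:operations}
\begin{enumerate}
\item \emph{Restrictions.} If \(b\in A\) is nonzero, then
\(\A\res b\) is a tagged algebra, and \(a\mapsto a\wedge b\) is an
extension.
\item \emph{Sums.} Let \(h_i:\A\to\E_i\) be countably many extensions
such that the \(\pi_{h_i}(1)\) form a partition of \(1\). Then the sum
of the \(\E_i\) is an injective extension of \(\A\). Here the sum uses
all areas of the \(\E_i\), and \(u_\eta\) is the zero real on the
summands with \(\eta\notin I_{\E_i}\).
\item \emph{Limits.} The direct limit of a countable chain of
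injective extensions, with the unions of the tags, is a tagged algebra
which extends each member of the chain.
\item \emph{Amalgams.} Let \(h_l:\A\to\E_l\), \(l=1,2\), be extensions
with \(\pi_{h_1}(1)\wedge\pi_{h_2}(1)\neq0\) and
\(I_{\E_1}\cap I_{\E_2}=I_\A\). Then \(E_1\otimes_AE_2\), with the
unions of the tags, is a tagged algebra, and \(k_1,k_2\) are
extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(I\) be the set of areas of the new algebra. The first clause of
(T1) always follows from Lemma~\ref{lem:descent}(2). For the second
clause fix \(\eta\in I\) and \(s\), and put \(N=W_I^{\eta,s}\) and
\(b=\|s\not\subseteq\dot u_\eta\|\). Each given algebra which does not
use \(\eta\) descends to \(N\). Each given algebra which uses \(\eta\)
descends to \(N\) below \(b\). The restriction of the new algebra to
\(b\) is obtained from these by the same operation, and so it descends
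to \(N\).

We spell this out for (4). If \(\eta\in I_\A\), the restriction is the
amalgam of \(E_1\res b\) and \(E_2\res b\) over \(A\res b\). If
\(\eta\in I_{\E_1}\setminus I_\A\), it is the amalgam of \(E_1\res b\)
and \(E_2\) over \(A\). In this case \(A\) and \(E_2\) descend to
\(W_{I_{\E_2}}\subseteq N\). The remaining case is symmetric.

The other requirements are immediate in (1)--(3). In (4), let
\(G_0,G_1,G_2\) be the three generic filters. By
Lemma~\ref{lem:fresh}(3), applied over \(W[G_0]\) to the two
quotients, whose product is c.c.c., the new protected reals of each
side come from trees which are fresh over the other side. So \(k_1\)
and \(k_2\) satisfy the definition of an extension, and
\(X_j\cap W[G_l]=X_j^{\E_l}\). This gives (T2). For (T3) it suffices
by symmetry to refute \(d\in X_j^{\E_1}\) together with
\(\pa{d,t}\in X_{j-1}^{\E_2}\). Such a \(d\) lies in
\(W[G_1]\cap W[G_2]=W[G_0]\). By \eqref{eq:trace},
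\(d\in X_j^\A\subseteq X_j^{\E_2}\), contrary to (T3) for \(\E_2\).
\end{proof}

\begin{lemma}\label{lem:steps}
Let \(\A\) be a tagged algebra.
\begin{enumerate}
\item Let \(\dot\J\) name the ideal of nowhere dense closed sets. With
unchanged tags, \(A*\Uu(\dot\J)\) and \(A\otimes\Cc\) are injective
extensions of \(\A\). We write \(\A\otimes\Cc\) for the latter.
\item If \(\dot u\) is forced to be outside \(X_0\), there is an
injective extension with the same protected sets which forces
\(D_0(\dot u)\).
\item Let \(\dot M_j\), \(j<n\), name countable sets of reals, and
suppose \(M_{j-1}\cap X_j=\varnothing\) is forced for \(0<j<n\). There
is an injective extension which adds a tree \(t\) and has the
protected sets \(X_j\cup\{\pa{d,t}:d\in M_j\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:descent}(2).

For (2), choose \(\eta\notin I\), put \(\dot u_\eta=\dot u\), and
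force with \(\Uu(\J_{\eta,\dot u})\). Below
\(\|s\not\subseteq\dot u\|\), this ideal is defined from \(\dot u\)
and the sets \(Y_{\eta,s'}\) with \(s'\neq s\). These sets lie in
\(W_{I\cup\{\eta\}}^{\eta,s}\). For \(\zeta\in I\), all the sets
\(Y_{\eta,s'}\) lie in \(W_{I\cup\{\eta\}}^{\zeta,s}\). So (T1) holds,
and Lemma~\ref{lem:code}(1) gives \(D_0(u)\).

For (3), add \(t\) by Lemma~\ref{lem:fresh}(1). The new protected
reals are outside \(W[G_A]\), which gives (T2). Suppose \(d\) is now
protected at level \(j>0\) and \(\pa{d,t'}\) at level \(j-1\). Then
\(\pa{d,t'}\in X_{j-1}\) or \(d\in M_{j-1}\). In both cases
\(d\in W[G_A]\), so \(d\in X_j\). This contradicts (T3) for \(\A\) or
the hypothesis on \(M_{j-1}\).
\end{proof}

To amalgamate two extensions we must first make their new areas
disjoint. Permuting the coordinates of \(H\) by a permutation in \(L\)
leaves \(W\) unchanged and merely relabels the areas of the tagged
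algebras. A property of extensions of \(\A\) is \emph{symmetric} if it
is definable from \(H\) and parameters in \(W_{I_\A}\), and is
invariant under those relabellings which fix \(I_\A\) pointwise.

\begin{lemma}\label{lem:rename}
Suppose \(\A\in W_{I_\A}\) and some extension of \(\A\) has a given
symmetric property. Then for every countable \(I'\subseteq\omega_1\)
there is an extension \(\A\to\E\) with this property such that
\(I_\E\cap I'\subseteq I_\A\).
\end{lemma}

\begin{proof}
Put \(I=I_\A\). Let \(p\in H\) force that there is such an extension
with set of areas \(I\cup K\), where \(K\cap I=\varnothing\). If
\(\rho\in L\) is a permutation of \(\omega_1\) fixing \(I\) pointwise,
then \(\rho(p)\) forces the same for \(I\cup\rho[K]\). Given
\(q\leq p\res I\), choose \(\rho\) which moves
\((\operatorname{supp}(p)\cup K)\setminus I\) off
\(\operatorname{supp}(q)\cup I'\). Then \(q\) and \(\rho(p)\) are
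compatible. By density, \(\rho(p)\in H\) for some \(\rho\) with
\(\rho[K]\cap I'=\varnothing\).
\end{proof}

By (T1), every tagged algebra \(\A\) has an isomorphic copy in
\(W_{I_\A}\). All properties to which we apply the lemma are invariant
under isomorphism, and we pass to such a copy without comment.

\section{Values of projective statements}\label{sec:values}

For \(m\geq2\), a \(\Sigma^1_{m+1}\) formula has the form
\(\exists y\,\psi\) with \(\psi\in\Pi^1_m\), and a \(\Pi^1_{m+1}\)
formula is the negation of such a formula. Let \(\varphi\) have level
at most \(n+2\), with \(A\)-names for reals as parameters. We define a
value \(\val{\varphi}_\A\in A\). For \(\varphi\in\Pi^1_2\) it is the
ordinary Boolean value. At the higher levels put
\(\val{\neg\varphi}_\A=\neg\val{\varphi}_\A\) and
\begin{equation}\label{eq:value}
 \val{\exists y\,\psi(y)}_\A
 =\bigvee\bigl\{\pi_h(\val{\psi(\dot y)}_\E):
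   h:\A\to\E\text{ is an extension, }\dot y:\omega\to E\bigr\}.
\end{equation}
By Lemma~\ref{lem:small} it suffices to consider tagged algebras in
\(H_{\omega_2}\). The values are invariant under isomorphisms and
under relabelling of areas.

\begin{lemma}\label{lem:invariance}
If \(h:\A\to\A'\) is an extension, then
\(\val{\varphi}_{\A'}=h(\val{\varphi}_\A)\).
\end{lemma}

\begin{proof}
For \(\Pi^1_2\) formulas this is Shoenfield's theorem, and negation is
immediate. Let \(\varphi=\exists y\,\psi\) and assume the lemma for
\(\psi\).

Let \(k:\A'\to\E\) be an extension and \(e=\val{\psi(\dot y)}_\E\).
Since \(kh\) is an extension of \(\A\), we have
\(e\leq kh(\val{\varphi}_\A)\). Thus
\(\pi_k(e)\leq h(\val{\varphi}_\A)\), and so
\(\val{\varphi}_{\A'}\leq h(\val{\varphi}_\A)\).

Conversely, let \(k:\A\to\E\) be an extension,
\(e=\val{\psi(\dot y)}_\E\) and \(a=\pi_k(e)\), and suppose
\(h(a)\neq0\). To have a name \(\dot y\) with
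\(\pi_k(\val{\psi(\dot y)})=a\) is a symmetric property. By
Lemma~\ref{lem:rename} we may therefore assume
\(I_\E\cap I_{\A'}=I_\A\). Let \(\E'\) be the amalgam, with extensions
\(k_1:\A'\to\E'\) and \(k_2:\E\to\E'\). By induction,
\(\val{\psi(\dot y)}_{\E'}=k_2(e)\). By \eqref{eq:amalgam}, its
projection to \(A'\) is \(h(a)\). Hence
\(h(a)\leq\val{\varphi}_{\A'}\).
\end{proof}

The next lemma locates the protected reals on which a value depends.

\begin{lemma}\label{lem:forget}
Let \(j<n\) and \(\varphi\in\Sigma^1_{j+3}\). Then
\(\val{\varphi}_\A\) does not depend on the names \(\dot X_i\) with
\(i>j\). In \eqref{eq:value} it suffices to use extensions with
\(X_i^\E=X_i^\A\) for all \(i\geq j\).
\end{lemma}

\begin{proof}
Write \(\varphi=\exists y\,\psi\). By induction, the values of
\(\psi\) do not depend on the \(\dot X_i\) with \(i\geq j\). For
\(j=0\) this holds because \(\psi\in\Pi^1_2\). Let \(\A'\) agree with
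\(\A\) except possibly in the \(\dot X_i\) with \(i>j\), and let
\(h:\A\to\E\) be an extension. Obtain \(\E'\) from \(\E\) by replacing
\(X_i^\E\) with \(X_i^{\A'}\) for all \(i\geq j\).

We check that \(\E'\) is a tagged algebra. Since
\(X_j^{\A'}=X_j^\A\subseteq X_j^\E\), it inherits from \(\E\) the
requirement \(u_\eta\notin X_0\) and (T3) at the levels up to \(j\).
It inherits (T3) at the higher levels from \(\A'\). Now
\(h:\A'\to\E'\) is an extension with no new protected reals at levels
\(i\geq j\), and \(\psi\) has the same values in \(\E\) and \(\E'\).
The second assertion follows by taking \(\A'=\A\), and the first by
symmetry.
\end{proof}

\begin{lemma}\label{lem:realize}
Let \(\mathcal C\) be a class of extensions of \(\A\) which contains
the identity and is closed under restrictions and sums. Let
\(\psi_0,\psi_1\) be \(\Pi\)-formulas of level at most \(n+2\), with
parameters in \(A\) and a finite list \(\vec y\) of free variables.
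Let \(v\) be the join of the elements
\[
 \pi_h\bigl(\val{\psi_0(\vec y)}_\E\wedge\val{\psi_1(\vec y)}_\E\bigr),
\]
where \(h:\A\to\E\) is in \(\mathcal C\) and \(\vec y\) ranges over
tuples of \(E\)-names. Then there are an injective \(h:\A\to\E\) in
\(\mathcal C\) and names \(\vec y\) such that
\(h(v)\leq\val{\psi_0(\vec y)}_\E\wedge\val{\psi_1(\vec y)}_\E\).
\end{lemma}

We say that such an \(h\) \emph{realizes} \(v\).

\begin{proof}
Write \(v\) as the join of countably many disjoint nonzero \(a_i\)
with \(a_i\leq\pi_{h_i}(e_i)\). Here \(h_i:\A\to\E_i\) is in
\(\mathcal C\), and \(e_i\) is the meet of the two values for some
tuple of names. Restrict \(\E_i\) to \(e_i\wedge h_i(a_i)\), whose
projection is \(a_i\). Take the sum \(\E\) of these restrictions and,
if \(v\neq1\), of \(\A\res\neg v\). Mix the names. The restriction of
\(\E\) to the \(i\)-th summand extends both \(\E\) and \(\E_i\). By
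Lemma~\ref{lem:invariance}, both formulas have value \(1\) there.
\end{proof}

\section{The iteration}\label{sec:iteration}

In \(W\) we build a chain \(\pa{\A_\alpha:\alpha<\omega_1}\) of
injective extensions, which we treat as inclusions. The algebra
\(A_0\) is \(\{0,1\}\), with empty tags. At limits we take direct
limits. Each \(A_\alpha\) has size at most \(\omega_1\). So the usual
bookkeeping provides \(A_\alpha\)-names \(\dot z_\alpha\) for reals
and \(\Sigma^1_{n+3}\) formulas
\[
 \varphi^\alpha_l(a,x)=\exists y\,\psi^\alpha_l(a,x,y)\qquad(l<2)
\]
such that every triple of a name from the chain and two such formulas
is \((\dot z_\alpha,\varphi^\alpha_0,\varphi^\alpha_1)\) for some
\(\alpha\).

\paragraph{The basic step.}
We extend \(\A_\alpha\) to \(\A'_\alpha\) by the following operations.
\begin{enumerate}
\item Force with \(\Uu(\J)\) for the nowhere dense closed sets.
\item Apply Lemma~\ref{lem:steps}(2) to the name which equals
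\(z_\alpha\) if \(z_\alpha\notin X_0\), and is the zero real
otherwise.
\item Apply Lemma~\ref{lem:steps}(3) with
\(M_{j-1}=\{z_\alpha\}\setminus X_j\) for \(0<j<n\), and
\(M_{n-1}=\varnothing\).
\item Go through the \(\Sigma\)-formulas \(\varphi\) of levels
\(3,\ldots,n+2\) with parameters among the \(\dot z_\beta\),
\(\beta\leq\alpha\). For each of them realize \(\val{\varphi}\) by an
extension which leaves \(X_{n-1}\) unchanged. This is possible by
Lemmas~\ref{lem:forget} and~\ref{lem:realize}. Then take the direct
limit.
\end{enumerate}
The basic step marks no new real.

\paragraph{The top step.}
The passage from \(\A'_\alpha\) to \(\A_{\alpha+1}\) may be any
injective extension. We specify it in Section~\ref{sec:verification}.
The results of the present section hold for every choice.

\medskip
The union \(A_{\omega_1}\) of the chain is c.c.c., since it is the
direct limit of a continuous chain of c.c.c.\ algebras. It is
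therefore complete, and it has size \(\omega_1\). Let \(G\) be generic
for it over \(W\). Put \(V^*=W[G]\), \(G_\alpha=G\cap A_\alpha\) and
\(X_j=\bigcup_\alpha X_j^{\A_\alpha}\). Then \(V^*\) is a
cardinal-preserving extension of \(L\) satisfying \(\CH\), and its
reals are the \(z_\alpha\).

\begin{proposition}\label{prop:reading}
In \(V^*\), for \(j<n\), \(D_j(d)\) holds if and only if
\(d\notin X_j\). Moreover, \(D_n(w)\) holds if and only if \(w\) is
marked.
\end{proposition}

\begin{proof}
If \(d\notin X_0\), then operation~2 and Shoenfield's theorem give
\(D_0(d)\). If \(D_0(d)\) holds, it holds in some \(W[G_\alpha]\). By
Lemma~\ref{lem:exact}, \(d=u_\eta\) for some \(\eta\), so
\(d\notin X_0\) by (T2). Now let \(0<j\leq n\). By induction,
\(D_j(d)\) says that \(\pa{d,t}\in X_{j-1}\) for some \(t\). For
\(j=n\) this means that \(d\) is marked. For \(j<n\) it is equivalent
to \(d\notin X_j\), by (T3) and operation~3.
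\end{proof}

By Lemma~\ref{lem:invariance}, the value
\(\val{\varphi}_{\A_\alpha}\) is independent of \(\alpha\) once
\(A_\alpha\) contains the parameters. We denote it by
\(\val{\varphi}\).

\begin{proposition}\label{prop:truth}
If \(\varphi\) has level at most \(n+2\), then \(V^*\models\varphi\)
if and only if \(\val{\varphi}\in G\).
\end{proposition}

\begin{proof}
We use induction on the level, starting with Shoenfield's theorem. Let
\(\varphi=\exists y\,\psi\). If \(V^*\models\psi(y)\) and \(\dot y\)
names \(y\), then \(\val{\psi(\dot y)}\in G\). Taking the identity in
\eqref{eq:value} gives \(\val{\psi(\dot y)}\leq\val{\varphi}\).
Conversely, operation~4 provides a name \(\dot y\) with
\(\val{\varphi}\leq\val{\psi(\dot y)}\).
\end{proof}

Let \(\A\) be one of the \(\A_\alpha\) or \(\A'_\alpha\), and put
\(G_A=G\cap A\). Let \(\dot c\) name the Cohen real in
\(\A\otimes\Cc\). For \(v\in A\otimes\Cc\) define the open set
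\[
 O(v)=\bigcup\{[s]:a\wedge[s]\leq v\text{ for some }a\in G_A\}.
\]

\begin{lemma}\label{lem:cohen}
In \(V^*\), the Cohen reals over \(W[G_A]\) form a comeager set. Let
\(\dot x\) name such a real \(x\). For all large \(\beta\) there are
\(b\in G_\beta\) and an extension
\(h:\A\otimes\Cc\to\A_\beta\res b\) which agrees on \(A\) with
restriction to \(b\), sends \(\dot c\) to \(\dot x\), and satisfies
\[
 h(v)\in G\quad\Longleftrightarrow\quad x\in O(v)
 \qquad(v\in A\otimes\Cc).
\]
\end{lemma}

\begin{proof}
Consider the tree \(r\) added by operation~1 in a later basic step. By
Lemma~\ref{lem:cover}, the finite modifications of the members of
\([r]\) form a meager set which covers every nowhere dense closed set
coded in \(W[G_A]\). This proves the first assertion.

Let \(b\in G_\beta\) force that \(\dot x\) is Cohen over \(W[G_A]\).
Then \(b\) forces that \(G_A\) and \(x\) determine a generic filter
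for \(A\otimes\Cc\). This defines \(h\) and gives the equivalence. The
new protected reals of \(\A_\beta\) come from trees which are fresh
over \(W[G_A]\). By Lemma~\ref{lem:fresh}(2), these trees are fresh
over \(W[G_A][x]\). So \(h\) is an extension.
\end{proof}

\begin{proposition}\label{prop:baire}
In \(V^*\), every \(\Sb^1_{n+2}\) set has the Baire property.
\end{proposition}

\begin{proof}
Let \(U=\{x:\varphi(a,x)\}\) with \(\varphi\in\Sigma^1_{n+2}\). Choose
\(\A=\A_\alpha\) containing a name \(\dot a\) for \(a\), and put
\(v=\val{\varphi(\dot a,\dot c)}_{\A\otimes\Cc}\). Let \(x\) be Cohen
over \(W[G_A]\), and take \(b\) and \(h\) from Lemma~\ref{lem:cohen}.
Two applications of Lemma~\ref{lem:invariance} give
\[
 b\wedge\val{\varphi(\dot a,\dot x)}
 =\val{\varphi(\dot a,\dot x)}_{\A_\beta\res b}=h(v).
\]
By Proposition~\ref{prop:truth}, \(x\in U\) if and only if
\(x\in O(v)\). Hence \(U\triangle O(v)\) is meager.
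\end{proof}

\section{Verification}\label{sec:verification}

By Lemma~\ref{lem:steps}(3), a top step can mark any countable set of
reals without marking anything else.

\subsection{A good wellorder}

Put \(w_{\alpha,k,i}=x_{\alpha,\pa{i},k}\) for \(k<\omega\) and
\(i<2\). Let the top step at \(\alpha\) mark the reals
\(w_{\alpha,k,z_\alpha(k)}\), \(k<\omega\), and call the resulting
model \(V_\Sigma\).

\begin{proposition}\label{prop:good}
In \(V_\Sigma\) the reals have a good lightface \(\Delta^1_{n+3}\)
wellorder.
\end{proposition}

\begin{proof}
Order the reals by their first occurrence in
\(\pa{z_\alpha:\alpha<\omega_1}\). By Proposition~\ref{prop:reading},
\[
 z=z_\alpha\quad\Longleftrightarrow\quad
 \forall k\ D_n(w_{\alpha,k,z(k)}).
\]
The reals \(w_{\alpha,k,i}\) are \(\Sigma^1_2\) in any code for
\(\alpha\). So the set of reals which code a sequence
\(\pa{z_\beta:\beta\leq\alpha}\) is \(\Sigma^1_{n+3}\). A real \(s\)
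enumerates \(\{x:x\preceq y\}\) if and only if it enumerates the range
of such a sequence in which \(y\) occurs exactly at the last place.
This is \(\Sigma^1_{n+3}\). It follows that \(\prec\) is
\(\Sigma^1_{n+3}\), and hence \(\Delta^1_{n+3}\) because it is linear.
\end{proof}

\subsection{A wellorder together with separation}\label{subsec:pi}

\paragraph{Orders.}
An \emph{order} on a tagged algebra \(\A\) is a name \(\dot\prec\) for
a wellorder of the reals such that \((A,\dot\prec)\) is isomorphic to
a pair in \(W_{I_\A}\). An extension between ordered tagged algebras
is \emph{ordered} if it is forced to preserve the order of the old
reals. Any extension of an ordered tagged algebra can be ordered by
placing the new reals last. Orders pass to restrictions and sums.

For an amalgam, let \(R_0=R_1\cap R_2\) be the reals of the base and
of the two sides. The \emph{cut} of \(x\in R_l\) is the least member
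of \(R_0\) which is \(\succeq_lx\), or \(\infty\) if there is none.
Order \(R_1\cup R_2\) first by cuts. Among the reals with one cut,
list those of \(R_1\setminus R_0\), then those of
\(R_2\setminus R_0\), each in their own order, and then the member of
\(R_0\). Place all other reals last. This wellorder extends both given
orders. A subset of \(R_0\) which is an initial segment on both sides
remains an initial segment. By Lemma~\ref{lem:descent}(1), all these
constructions can be carried out in the appropriate model \(W_I\).

\paragraph{Allowable algebras.}
Each \(\A_\alpha\) will be ordered, and the top step at \(\beta\) will
add a new real \(c_\beta\). We define two notions by recursion on
\(\alpha\). An ordered tagged algebra \(\E\), together with an ordered
extension \(\A_\alpha\to\E\), is \emph{\(\alpha\)-allowable} if the
following hold.
\begin{enumerate}
\item[(a)] For \(\beta\leq\alpha\), the reals of \(W[G_\beta]\) are
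forced to be an initial segment of \(\prec\).
\item[(b)] It is forced that \(\pa{0,x,y}\) is marked only if
\(x\prec y\).
\item[(c)] For \(\beta<\alpha\) and every name \(\dot x\),
\begin{align*}
 \|\pa{1,c_\beta,\dot x,1}\text{ is marked}\|
   &\leq P^\E_{\beta,1}(\dot x),\\
 \|\pa{1,c_\beta,\dot x,0}\text{ is marked}\|
   &\leq\neg P^\E_{\beta,1}(\dot x).
\end{align*}
\end{enumerate}
An \emph{\(\alpha\)-map} is an ordered extension between
\(\alpha\)-allowable algebras which commutes with the extensions from
\(\A_\alpha\). For \(\alpha\)-allowable \(\E\) and \(l<2\) put
\[
 P^\E_{\alpha,l}(\dot x)=\bigvee\bigl\{
 \pi_k(\val{\psi^\alpha_l(\dot z_\alpha,\dot x,\dot y)}_{\E'}):
 k:\E\to\E'\text{ is an \(\alpha\)-map},\ \dot y:\omega\to E'\bigr\}.
\]
Clause (c) is read by recursion on \(\beta\): its earlier instances,
with (a) and (b), say that \(\E\) is \(\beta\)-allowable.

\begin{lemma}\label{lem:allowable}
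The \(\alpha\)-allowable algebras are closed under restrictions, sums,
and amalgams of \(\alpha\)-maps. They are closed under extensions
which place the new reals last and mark only old reals permitted by
\textup{(b)} and \textup{(c)}. Every \(\alpha\)-map \(k:\E\to\E'\)
satisfies \(P^{\E'}_{\alpha,l}(\dot x)=k(P^\E_{\alpha,l}(\dot x))\).
\end{lemma}

\begin{proof}
We use induction on \(\alpha\). Let \(\E'\) be obtained by one of the
listed operations. It satisfies (a) and (b) by the construction of its
order. Each of its marks is permitted in one of the
\(\alpha\)-allowable algebras from which it is built. Suppose
\(\beta<\alpha\) and \(\E'\) is \(\beta\)-allowable. The last
assertion of the lemma for \(\beta\) shows that \(P_{\beta,1}\) is
computed in the same way in \(\E'\) and in these algebras. For a sum
we compare them on each summand. So \(\E'\) satisfies (c) for
\(\beta\). By induction on \(\beta\), it is \(\alpha\)-allowable.

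The last assertion now follows by the proof of
Lemma~\ref{lem:invariance}, with \(\alpha\)-maps in place of
extensions. Lemma~\ref{lem:rename} applies because the parameters in
the definition of allowability, namely the ordered chain up to
\(\alpha\) and its distinguished names, have a copy in \(W_{I_\E}\).
\end{proof}

\paragraph{The top step.}
Assume that \(\A_\alpha\) is \(\alpha\)-allowable. Order
\(\A'_\alpha\) by placing the new reals last, so that it is
\(\alpha\)-allowable too. Let \(v_\alpha\in A'_\alpha\) be the join of
the elements
\begin{equation}\label{eq:pair}
 \pi_h\bigl(
 \val{\psi^\alpha_0(\dot z_\alpha,\dot x,\dot y_0)}_\E\wedge
 \val{\psi^\alpha_1(\dot z_\alpha,\dot x,\dot y_1)}_\E\bigr),
\end{equation}
taken over all \(\alpha\)-maps \(h:\A'_\alpha\to\E\) and all names
\(\dot x,\dot y_0,\dot y_1\). Realize \(v_\alpha\) by an
\(\alpha\)-map, as in Lemma~\ref{lem:realize}. Next mark all reals
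\(\pa{0,z_\gamma,z_\delta}\) and \(\pa{1,c_\beta,z_\gamma,i}\), for
\(\gamma,\delta\leq\alpha\) and \(\beta<\alpha\), which are permitted
by (b) and (c). Finally add a Cohen real \(c_\alpha\). In these last
two extensions the new reals are placed last.

The result \(\A_{\alpha+1}\) is \(\alpha\)-allowable, and no marked
real involves \(c_\alpha\). So it is \((\alpha+1)\)-allowable. At a
limit \(\lambda\), the earlier orders end-extend one another. We take
their union and place the new reals last. Every mark of \(\A_\lambda\)
comes from all sufficiently late \(\A_\gamma\), so the induction on
\(\beta\) in Lemma~\ref{lem:allowable} shows that \(\A_\lambda\) is
\(\lambda\)-allowable. Call the resulting model \(V_\Pi\).

\begin{proposition}\label{prop:pi}
In \(V_\Pi\) the reals have a lightface \(\Delta^1_{n+3}\) wellorder,
and \(\Sb^1_{n+3}\)-separation holds.
\end{proposition}

\begin{proof}
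By (a), the union \(\prec\) of the orders is a wellorder. By (b) and
the top steps, \(x\prec y\) if and only if \(\pa{0,x,y}\) is marked.
By Proposition~\ref{prop:reading}, \(\prec\) is \(\Sigma^1_{n+3}\),
and hence \(\Delta^1_{n+3}\).

Any two disjoint \(\Sb^1_{n+3}\) sets have the form
\(U_l=\{x:\varphi^\alpha_l(z_\alpha,x)\}\), \(l<2\), for some
\(\alpha\). Since \(v_\alpha\) was realized, disjointness and
Proposition~\ref{prop:truth} give \(v_\alpha\notin G\). By
Lemma~\ref{lem:allowable}, the value
\(P_{\alpha,l}^{\A_\gamma}(\dot x)\) is independent of large
\(\gamma\). Whether it belongs to \(G\) depends only on the real
\(x\), as we see by restricting to a condition which forces two names
to be equal. Let \(U_l^*\) be the set of \(x\) for which it belongs to
\(G\). Taking the identity map at a stage which contains a witness
shows that \(U_l\subseteq U_l^*\).

Consider two \(\alpha\)-maps from \(\A_\gamma\) which contribute
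compatible elements \(a_0,a_1\) to \(P_{\alpha,0}(\dot x)\) and
\(P_{\alpha,1}(\dot x)\). Make their new areas disjoint and
amalgamate. The composite from \(\A'_\alpha\) occurs in
\eqref{eq:pair}, so \(a_0\wedge a_1\leq v_\alpha\) by
\eqref{eq:amalgam}. Hence
\(P_{\alpha,0}(\dot x)\wedge P_{\alpha,1}(\dot x)\leq v_\alpha\), and
\(U_0^*\cap U_1^*=\varnothing\). Thus \(U_1^*\) separates \(U_1\) from
\(U_0\). By (c) and the top steps,
\[
 x\in U_1^*\ \Longleftrightarrow\ D_n(\pa{1,c_\alpha,x,1})
 \ \Longleftrightarrow\ \neg D_n(\pa{1,c_\alpha,x,0}).
\]
So \(U_1^*\) is \(\Db^1_{n+3}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both \(V_\Sigma\) and \(V_\Pi\) are models \(V^*\) as in
Section~\ref{sec:iteration}. So they preserve cardinals and satisfy
\(\CH\). Proposition~\ref{prop:baire} gives the Baire property, and
Propositions~\ref{prop:good} and~\ref{prop:pi} give the remaining
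assertions.
\end{proof}

\subsection{The Baire property for \texorpdfstring{\(\Db^1_{n+3}\)}{Delta} sets}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Again the top step at \(\beta\) adds a Cohen real \(c_\beta\), but no
orders are used. Call an extension \emph{\(\alpha\)-safe} if it forces
that no \(c_\beta\) with \(\beta<\alpha\) is marked. Let \(v_\alpha\)
be the join of the elements \eqref{eq:pair}, now taken over all
\(\alpha\)-safe extensions of \(\A'_\alpha\). In the top step, realize
\(v_\alpha\) by an \(\alpha\)-safe extension. Then mark \(z_\alpha\)
unless it is one of the \(c_\beta\), \(\beta<\alpha\). Finally add the
Cohen real \(c_\alpha\), which is unmarked because it is new. By
induction, no \(c_\beta\) is ever marked.

By Proposition~\ref{prop:reading}, the set
\(C=\{c_\alpha:\alpha<\omega_1\}\) is the complement of the
\(\Sigma^1_{n+3}\) set defined by \(D_n\). Each meager set is avoided
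by all sufficiently late \(c_\alpha\), so \(C\) is nonmeager. No two
members of \(C\) are eventually equal, so \(C\) is not comeager in any
basic open set. Hence \(C\) and its complement lack the Baire
property.

Now let \(U_0,U_1\) be complementary \(\Sb^1_{n+3}\) sets. Choose
\(\alpha\) with \(U_l=\{x:\varphi^\alpha_l(z_\alpha,x)\}\), and put
\(\A=\A'_\alpha\). As before, \(v_\alpha\notin G\). For \(l<2\), let
\(v^l\in A\otimes\Cc\) be the join of the elements
\[
 \pi_h\bigl(\val{\psi^\alpha_l(\dot z_\alpha,\dot c,\dot y)}_\E\bigr),
\]
taken over all \(\alpha\)-safe extensions \(h:\A\otimes\Cc\to\E\) and
all names \(\dot y\). Two such extensions which contribute compatible
elements to \(v^0\) and \(v^1\) can be amalgamated over
\(\A\otimes\Cc\), after an application of Lemma~\ref{lem:rename}. The
amalgam is an \(\alpha\)-safe extension of \(\A\). By
\eqref{eq:amalgam} and the definition of \(v_\alpha\), we get
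\(v^0\wedge v^1\leq v_\alpha\). Since \(v_\alpha\in A\) and
\(v_\alpha\notin G\), the open sets \(O(v^0)\) and \(O(v^1)\) are
disjoint.

Suppose \(x\in U_l\) is Cohen over \(W[G_A]\). Apply
Lemma~\ref{lem:cohen} with \(\beta\) so large that \(A_\beta\) also
contains a name \(\dot y\) for a witness. The resulting extension
\(h\) is \(\alpha\)-safe. By Proposition~\ref{prop:truth}, the value
of \(\psi^\alpha_l(\dot z_\alpha,\dot x,\dot y)\) in
\(\A_\beta\res b\) belongs to \(G\), and it lies below \(h(v^l)\).
Hence \(x\in O(v^l)\). On the comeager set of Cohen reals over
\(W[G_A]\), the set \(U_0\) therefore agrees with \(O(v^0)\). So
\(U_0\) has the Baire property.
\end{proof}

\end{document}
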